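# A short proof of the representation theorem for pin equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milovich proved that two points of a compact Hausdorff space are pin equivalent exactly when a closed symmetric relation with full domain matches each of them with the other and with nothing else. We give a short proof that needs no auxiliary lemmas: add one rectangle to the obvious relation, and intersect the result with its converse. Transitivity then follows by composing relations. The method also extends to closed sets, and it shows that every compact space has a pin homogeneous power, answering a question of Milovich.

## 1. Introduction

All spaces are Hausdorff. Closed sets $A,B$ in a compact space $X$ are *pin equivalent* if there are a compact space $Y$, a continuous surjection $f\colon Y\to X$ and a homeomorphism $g\colon Y\to Y$ such that $g[f^{-1}A]=f^{-1}B$. Points $a,b$ are pin equivalent if $\{a\},\{b\}$ are. The space $X$ is *pin homogeneous* if all its points are pin equivalent.

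These notions are due to Milovich [M], whose main theorem is the following.

**Representation Theorem** ([M, Theorem 2.1]). *Points $a,b$ of a compact space $X$ are pin equivalent if and only if there is a closed symmetric relation $R\subseteq X^2$ with domain $X$ such that, for all $x\in X$,*
$$aRx\iff x=b\qquad\text{and}\qquad bRx\iff x=a .$$

Milovich deduced that pin equivalence of points is transitive [M, Theorem 2.9]. He also proved that $X\times 2^\kappa$ is pin homogeneous when $\kappa$ is at least the character $\chi(X)$ [M, Theorem 5.4], and asked whether every compact space has a pin homogeneous power [M, Question 5.5]. I know of no other proof of the Representation Theorem, and of no earlier answer to the question.

**What is new.** The main contribution is a simpler proof of the Representation Theorem, at full strength, and of transitivity. It passes through a new criterion for pin equivalence, in which symmetry is not required. The whole proof is in Section 2 and uses no result of [M]. Section 3 compares it with the original. Section 4 gives two by-products: the extension to closed sets and the answer to Question 5.5.

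## 2. The proof

Call a closed relation $S\subseteq X^2$ a *link from $a$ to $b$* if its domain and range are both $X$ and
$$x=a\iff y=b\qquad\text{for all }(x,y)\in S. \tag{$*$}$$

In a link, $a$ is related to some point, and by $(*)$ that point can only be $b$. Likewise, $a$ is the only point related to $b$. So the relations in the Representation Theorem are exactly the symmetric links, and that theorem is the equivalence of (1) and (3) below.

**Theorem 1.** *For points $a,b$ of a compact space $X$, the following are equivalent.*

1. *$a$ and $b$ are pin equivalent.*
2. *There is a link from $a$ to $b$.*
3. *There is a symmetric link from $a$ to $b$.*

*Proof.* **(1)⇒(2).** Given $Y,f,g$, let $S=\{(f(z),f(g(z))):z\in Y\}$. This set is compact, hence closed. Its domain and range are $X$ because $f$ and $f\circ g$ are onto. It satisfies $(*)$ because $g$ is a bijection carrying $f^{-1}\{a\}$ onto $f^{-1}\{b\}$.

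**(2)⇒(3).** If $a=b$, take the diagonal. Otherwise, let $S$ be a link. It is closed, and by $(*)$ it contains neither $(a,a)$ nor $(b,b)$. So there are disjoint open sets $U\ni a$ and $V\ni b$ such that $S$ misses $U\times U$ and $V\times V$. Put
$$T=S\cup\big((X\setminus U)\times(X\setminus V)\big),\qquad R=T\cap T^{-1}.$$
Each pair $(x,y)$ in the added rectangle has $x\ne a$ and $y\ne b$, so $T$ satisfies $(*)$. Hence $R$ is closed, is symmetric, and satisfies $(*)$. It remains to find, for each $x$, some $y$ with $xTy$ and $yTx$.

- If $x\in U$, take $y$ with $xSy$. Then $y\notin U$ and $x\notin V$, so also $yTx$.
- If $x\in V$, take $y$ with $ySx$. Then $x\notin U$ and $y\notin V$, so also $xTy$.
- Otherwise, take $y=x$.

**(3)⇒(1).** Let $Y$ be a symmetric link, and let $f(x,y)=x$ and $g(x,y)=(y,x)$. Then $Y$ is compact, $f$ is a continuous surjection, and $g$ is a homeomorphism of $Y$ carrying $f^{-1}\{a\}=\{(a,b)\}$ onto $f^{-1}\{b\}=\{(b,a)\}$. ∎

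**Corollary 2.** *Pin equivalence of points is transitive.*

*Proof.* Let $S$ be a link from $a$ to $b$, and $S'$ a link from $b$ to $c$. Their composite $\{(x,z):\exists y\ (xSy\text{ and }yS'z)\}$ has domain and range $X$. It is closed, being a projection of a closed subset of the compact space $X^3$. If $xSy$ and $yS'z$, then $x=a\iff y=b\iff z=c$. So the composite is a link from $a$ to $c$. ∎

## 3. Comparison with the original proof

The easy implication (3)⇒(1) is as in [M, Corollary 2.2], and the pairs $(f(z),f(g(z)))$ also appear in Milovich's proof. The difference is in the main step, the construction of a symmetric relation.

Milovich cuts the relation down until its domain and range are disjoint closed neighborhoods of $a$ and $b$. His proof has four stages:

1. Reduce to the case where the fibers over $a$ and $b$ are single points.
2. Prove a tube lemma for fibers [M, Lemma 2.3].
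3. Construct five neighborhoods, passing from $X$ to $Y$ and back. The tube lemma is applied once to get the domain, and again to show that the range is a neighborhood.
4. Join the resulting relation to its converse and fill in the rest of the space.

For transitivity he then proves a continuity lemma using nets [M, Lemma 2.6], and makes a second construction with five more neighborhoods and two truncated relations.

The proof above enlarges the relation instead. Its only choice of neighborhoods is the pair $U,V$, which comes directly from the closedness of $S$. It needs no reduction, no tube lemma and no nets, and it never has to show that an image is a neighborhood. In fact, the step (2)⇒(3) does not use compactness and is valid in every Hausdorff space. Since that step applies to any link, transitivity needs no second construction.

Omitting the reduction also avoids a technical problem. In [M] it is justified by collapsing the two fibers, but $g$ need not descend to that quotient. For example, take $g(z)=z+1$ on $Y=\mathbb Z/5$, with fibers $\{0,2\}$ over $a$, $\{1,3\}$ over $b$, and $\{4\}$ over a third point. The problem is minor, since Milovich's argument can be run with the fibers as sets. Here, singleton fibers come out as a conclusion, in (3)⇒(1).

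## 4. Two by-products

Nothing in this section is needed for the proof above.

### Pin homogeneous powers

Condition $(*)$ is preserved by unions. So a link can be built in two independent halves, one with full domain and one with full range. As in [M, Theorem 5.4], we assign one coordinate to each basic neighborhood.

**Theorem 3.** *Let $Z=\prod_{\alpha<\kappa}Z_\alpha$, where each $Z_\alpha$ is compact and has at least two points. If every point of $Z$ has a neighborhood base of size at most $\kappa$, then $Z$ is pin homogeneous.*

*Proof.* Fix $a,b\in Z$. Let $(U_\alpha)_{\alpha<\kappa}$ list a base of open neighborhoods of $a$, with repetitions allowed, and choose $c_\alpha\in Z_\alpha\setminus\{b_\alpha\}$. Let $xPy$ mean that, for every $\alpha<\kappa$,
$$\big(x\in\overline{U_\alpha}\text{ and }y_\alpha=b_\alpha\big)\quad\text{or}\quad\big(x\notin U_\alpha\text{ and }y_\alpha=c_\alpha\big).$$
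Then $P$ is closed and has domain $Z$.

Suppose that $xPy$, and that $x=a$ or $y=b$. Then the second alternative fails for every $\alpha$. Hence $y=b$ and $x\in\bigcap_\alpha\overline{U_\alpha}=\{a\}$. So $P$ satisfies $(*)$.

Construct $Q$ in the same way, with $a$ and $b$ exchanged. Then $Q^{-1}$ is closed, has range $Z$, and satisfies $(*)$. Thus $P\cup Q^{-1}$ is a link from $a$ to $b$, and Theorem 1 applies. ∎

**Corollary 4.** *If $X$ is compact and $\kappa\ge\chi(X)$ is infinite, then $X^\kappa$ and $X\times2^\kappa$ are pin homogeneous.*

*Proof.* Both spaces have character at most $\kappa$. Each either has at most one point or is a product of $\kappa$ compact spaces with at least two points each. ∎

The first assertion answers [M, Question 5.5]. The second is Milovich's Theorem 5.4, obtained here without independent families.

### Closed sets

For closed $A,B\subseteq X$, define a *link from $A$ to $B$* as before, with $x\in A\iff y\in B$ in place of the equivalence in $(*)$.

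**Theorem 5.** *Let $A,B$ be closed subsets of a compact space $X$.*

*(a) $A$ and $B$ are pin equivalent if and only if there is a link from $A$ to $B$. Hence pin equivalence of closed sets is transitive.*

*(b) If $A$ and $B$ are disjoint and pin equivalent, then there is a symmetric link from $A$ to $B$.*

*Proof.* (a) The proof of (1)⇒(2) applies unchanged. Conversely, given a link $S$, take its sample path space (a standard construction; see [A, Section 1]):
$$Y=\{z\in X^{\mathbb Z}: z_nSz_{n+1}\text{ for all }n\}.$$
It is closed in $X^{\mathbb Z}$, hence compact. The map $f(z)=z_0$ is onto because $S$ has domain and range $X$. The shift $g(z)_n=z_{n+1}$ is a homeomorphism of $Y$. Since $z_0\in A\iff z_1\in B$, we have $g[f^{-1}A]=f^{-1}B$. Transitivity follows by composing links, as in Corollary 2.

(b) Since $A\cap B=\varnothing$, a link $S$ misses $A\times A$ and $B\times B$. Wallace's theorem [E, Theorem 3.2.10] says that an open set containing a product of two compact sets contains a product of open neighborhoods of them. Together with normality, it gives disjoint open sets $U\supseteq A$ and $V\supseteq B$ such that $S$ misses $U\times U$ and $V\times V$. Define $T$ and $R$ as in (2)⇒(3). The added pairs have $x\notin A$ and $y\notin B$, and the same three cases show that $R$ has domain $X$. ∎

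Disjointness cannot be dropped in (b). A homeomorphism of $[0,1]$ carries $A=[0,\frac13]$ onto $B=[0,\frac23]$, so these sets are pin equivalent. Suppose $R$ were a symmetric link from $A$ to $B$. Take $x\in B\setminus A$ and $y$ with $xRy$. Then $yRx$ gives $y\in A\subseteq B$, and now $xRy$ gives $x\in A$, a contradiction.
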